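\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
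\newcommand{\rc}{\mathrm c}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}

\title[Cuspidal character sheaves: the remaining cases]{Cuspidal character sheaves on graded Lie algebras:\\ the remaining cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We finish the explicit classification of cuspidal character sheaves on cyclically graded simple Lie algebras by treating the spin groups and the unstable gradings of exceptional type. The main tool is a uniform formula for the Hecke relations in rank one: the multiplicity of each root exceeds by one the rank of a Lusztig--Yun block.
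\end{abstract}
\maketitle

\section{Introduction}

Liu, Vilonen and Xue \cite{LVX} have listed the cyclic gradings of simple Lie algebras that afford cuspidal character sheaves, and have found the supports of these sheaves. In this paper we determine the sheaves themselves in the cases where this was still to be done.

By \cite{LTVX}, cuspidal character sheaves correspond to finite-dimensional simple modules of degenerate double affine Hecke algebras. They fall into series indexed by nil-supercuspidal data $(\rc,\chi)$, and a series is parametrised by the simple modules of the endomorphism algebra of a nearby-cycle sheaf $\cP_\chi$. The problem is to compute this algebra. The sheaves with nilpotent support are classified in \cite{LVX}. Most gradings of classical type are treated in \cite{VX1,VX2,X1}, and the GIT stable gradings of exceptional type in \cite{X3}. Two families are left.
\begin{enumerate}
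\item Spin groups with gradings of type $\mathbf{BDI}$, when the kernel of $\Spin(V)\to\SO(V)$ acts non-trivially. Involutions \cite{X2} and stable gradings \cite{VX1} are known. In general $\chi$ need not have rank one and the support need not be full, so the $b$-function method of \cite{VX2} does not apply as it stands.
\item Eleven unstable gradings of types ${}^2E_6,E_6,E_7,E_8$. A sequel on these is announced in \cite{X3}; we have not seen it.
\end{enumerate}

Let $G$ be a simply connected semisimple group over $\C$, with Lie algebra $\fg=\bigoplus_{i\in\Z/m\Z}\fg_i$, and put $r=\dim\fg_1-\dim\fg_0$. A nil-supercuspidal datum has a cuspidal Cartan subspace $\fd$ of dimension $r$, with regular part $\fd^\circ$, and a stabiliser $W_\chi$ in the Weyl group of $\fd$. A character sheaf $\cF$ belongs to a Lusztig--Yun block, whose rank we denote by $\nu(\cF)$. These notions are recalled in \S\ref{sec:overview}. Our first theorem is independent of the type.

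\begin{theo}\label{thm:main}
Let $(\rc,\chi)$ be a nil-supercuspidal datum.
\begin{enumerate}
\item Monodromy identifies $\End(\cP_\chi)$, up to passing to the opposite algebra, with a quotient $\cH_\chi$ of a twisted group algebra of $\pi_1(\fd^\circ/W_\chi)$, and
\[\dim\cH_\chi=|W_\chi|.\]
\item Suppose that $r=1$, and let $T\in\cH_\chi$ correspond to a generator of $\pi_1(\fd^\circ/W_\chi)\cong\Z$. Then $\cH_\chi=\C[T]/(R_\chi)$ with
\[R_\chi(T)=\prod_{\cF}(T-\lambda_\cF)^{\nu(\cF)+1}.\]
Here $\cF$ runs over the cuspidal character sheaves in the series of $\chi$, and $\lambda_\cF$ is the eigenvalue of $T$ on $\cF$.
\end{enumerate}
\end{theo}

Part (2) reduces the computation of Hecke relations to the ungraded generalised Springer correspondence. We use it to compute $\cH_\chi$ for both families above; see Theorem~\ref{thm:spin} for spin groups and Theorems~\ref{thm:exc1} and~\ref{thm:exc2} for exceptional types. Together with the works just cited this gives the following.

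\begin{coro}
Let $G$ be simply connected and almost simple. For every cyclic grading of $\fg$, the cuspidal character sheaves on $\fg_1$ are classified by the simple modules of explicitly presented Hecke algebras.
\end{coro}

\begin{rema}
The nearby-cycle construction and the reduction to rank one go back to Grinberg and were developed in \cite{GVX,VX1,VX2}. There the rank in Theorem~\ref{thm:main}(1) is computed by Morse theory for sheaves with full support. The proof of part (2) uses the ingredients of the adjunction formula of \cite{LTVX}: unipotent nearby cycles, hyperbolic restriction and a duality. What we add is a comparison of weights.
\end{rema}

\begin{rema}
Part (2) can be compared with the tables of \cite{X3}, which were obtained from $b$-functions. For instance, the stable grading of order $24$ on $E_8$ has $R=\Phi_1^9\Phi_2^5\Phi_3^3\Phi_4\Phi_6$, where $\Phi_k$ is the $k$-th cyclotomic polynomial. The exponents come from blocks of ranks $8,4,2,0,0$.
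\end{rema}

In \S\ref{sec:overview} we recall what we need from \cite{LTVX,LY} and explain the strategy. The classification is stated in \S\ref{sec:results}. Theorem~\ref{thm:main} is proved in \S\ref{sec:dim} and \S\ref{sec:rankone}, and \S\ref{sec:reduction} contains the reduction to rank one. Spin groups are treated in \S\ref{sec:classical} and exceptional types in \S\ref{sec:exceptional}.

\section{Overview}\label{sec:overview}

\subsection{Graded Lie algebras and nearby cycles}
The grading comes from an automorphism $\theta$ with $\theta^m=1$, acting on $\fg_1$ by $\zeta_m=e^{2\pi\mathbf i/m}$. The group $G_0=G^\theta$ is connected, and all sheaves are equivariant. A sheaf is \emph{orbital} if it is supported on the nilpotent cone, and \emph{anti-orbital} if its Fourier--Sato transform $\FS$ is orbital. Character sheaves are the simple anti-orbital perverse sheaves. An element of $\fg_1$ is \emph{distinguished} if its stabiliser in $G_0$ contains no non-trivial torus.

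Let $x=s+n\in\fg_1$ be distinguished, with its Jordan decomposition. Put
\[\rc=G_0x,\quad A=\pi_0Z_{G_0}(x),\quad L=Z_G(s),\quad L_0=L\cap G_0,\quad H=L_{\rm der}.\]
An irreducible representation $\chi$ of $A$ defines a simple $L_0$-equivariant perverse sheaf $\cC$ on $\fh_1$, supported on $\overline{L_0n}$. The datum $(\rc,\chi)$ is \emph{nil-supercuspidal} if $\cC$ is, $H_0$-equivariantly, a sum of cuspidal character sheaves. In that case $\chi$ is clean, $Z(\fl)_0=0$, $\dim\fh_1=\dim\fh_0$, and $\fd=Z(\fl)_1$ has dimension $r$. Put
\[\fd^\circ=\{s'\in\fd\mid Z_G(s')=L\},\quad \cS=G_0(\fd^\circ+n),\quad W_\fd=N_{G_0}(\fd)/L_0.\]
Let $W_\chi\subseteq W_n\subseteq W_\fd$ be the stabilisers of $\cC$ and of $L_0n$. The equivariant fundamental group $\Pi$ of $\cS$ is an extension of $\pi_1(\fd^\circ/W_n)$ by $A$. The \emph{series} of $\chi$ is the set of cuspidal character sheaves $\IC(\cS,E)$ such that $E|_A$ contains $\chi$. It depends only on the $\Pi$-orbit of $\chi$.

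Let $\cP_\chi=\lim_{t\to0}\IC(t\rc,\chi)$ be the nearby-cycle sheaf. Let $\dag$ be the anti-equivalence from orbital to anti-orbital perverse sheaves on $\fg_1$ obtained from $\FS$, Verdier duality and an isomorphism $(G_0,\fg_{-1})\cong(G_0,\fg_1)$. We use the following results of \cite{LTVX}; see Theorems A and B there and the discussion after them.
\begin{itemize}
\item[(N1)] Every cuspidal character sheaf lies in a series.
\item[(N2)] The sheaf $\cP_\chi$ is projective and injective among orbital perverse sheaves, and proper parabolic restrictions kill it. We have $\cP_\chi^\dag=\IC(\cS,\cM_\chi)$ for a local system $\cM_\chi$, and its simple subobjects are cuspidal.
\item[(N3)] For a simple orbital sheaf $\cG$,
\[\dim\Hom(\cP_\chi,\cG[k])=\dim\Hom(\cG^\dag,\IC(\rc,\chi)[r+k]),\]
and both sides vanish if $k\neq0$.
\end{itemize}

For an anti-orbital perverse sheaf $\cF$, put
\[\Psi_\chi(\cF)=\Hom_A\bigl(\chi,\mathrm H^{-\dim\cS}(\cF_x)\bigr).\]
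The cohomology sheaves of $\cF$ are locally constant on $\cS$. Hence $\cB_\chi=\End_\Pi(\Ind_A^\Pi\chi)^{\rm op}$ acts on the functor $\Psi_\chi$. By Clifford theory $\cB_\chi$ is a twisted group algebra of $\pi_1(\fd^\circ/W_\chi)$. We define $\cH_\chi$ to be its image in $\End(\Psi_\chi)$. A simple $\cH_\chi$-module $U$ gives the sheaf
\begin{equation}\label{eq:sheaf}
\IC\bigl(\cS,\ (\Ind_A^\Pi\chi)\otimes_{\cB_\chi}U\bigr).
\end{equation}

\subsection{Blocks and twists}\label{ssec:blocks}
Let $\mu$ be a rational cocharacter of $G_0$. For $k\in\Z$, let $\fm_k$ and $\fp_k$ be the parts of $\fg_k$ of $\mu$-weight $k$ and of $\mu$-weight at least $k$. Then $\bigoplus\fm_k$ is the Lie algebra of a connected reductive group $M$. Spiral induction is pull-back and push-forward along $[\fm_1/M_0]\leftarrow[\fp_1/P_0]\to[\fg_1/G_0]$.

By \cite[Theorem 0.6 and \S7]{LY}, every simple orbital sheaf $\cG$ is, up to shift, a summand of the spiral induction of a cuspidal local system $\cE$ on the open orbit of some $\fm_1$. This local system is clean, and the stabilisers on that orbit have identity component $Z(M)^\circ$. The class of $(M,\fm_*,\cE)$ is the \emph{block} of $\cG$. There are no extensions between different blocks. We call $\nu(\cG)=\dim Z(M)$ the \emph{rank} of the block, and we put $\nu(\cF)=\nu(\FS\cF)$ for a character sheaf $\cF$. A summand of a proper parabolic induction has $\nu\geq1$, by transitivity of induction. Thus $\nu=0$ implies cuspidality.

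Let $e\in\fg_1$ be distinguished and nilpotent, and let $\varphi$ be the cocharacter of a graded $\mathfrak{sl}_2$-triple through $e$. Write $M_e$ for the group attached to $\mu=\varphi/2$. It is semisimple, $e$ is distinguished in it, and $A(e):=\pi_0Z_{G_0}(e)=\pi_0Z_{M_e}(e)$ \cite[\S2.9]{LY}. For an irreducible representation $\rho$ of $A(e)$, let $\nu(e,\rho)$ be the dimension of the centre of the Levi subgroup of $M_e$ attached to $(e,\rho)$ by the generalised Springer correspondence \cite{L84}. Then
\begin{equation}\label{eq:nu}
\nu(\IC(G_0e,\rho))=\nu(e,\rho).
\end{equation}
Indeed, by \cite[\S3.5]{LY} the block may be computed in the $\Z$-graded Lie algebra of $M_e$, where the orbit of $e$ is open. The representation $\rho$ occurs in the cohomology of the generalised Springer fibre at $e$, which vanishes in odd degrees. By localisation it occurs in the cohomology of the $\varphi$-fixed locus. The latter is a sum of stalks of graded inductions of the same cuspidal local system.

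Suppose that $t\in Z(G_0)$ acts on $\fg_1$ by $\zeta_m^j$. Dilation along the arc from $1$ to $\zeta_m^j$, followed by $t^{-1}$, defines a natural automorphism $\tau_t$ of all monodromic equivariant sheaves on $\fg_{\pm1}$. We call it a \emph{twist}. It commutes with $\FS$, and on $\cS$ it is given by a central element of $\Pi$. Since $\varphi$ moves $e$ by dilations, $\tau_t$ acts on $\IC(G_0e,\rho)$ by $\rho(\sigma_e)^{\pm1}$, where
\[\sigma_e=t\,\varphi(e^{-\pi\mathbf ij/m})\in Z_{G_0}(e).\]
The sign depends only on conventions. It will not matter, because all our sets of eigenvalues are stable under inversion.

Passing to the opposite member of the triple matches distinguished nilpotent orbits in $\fg_1$ and $\fg_{-1}$, and it preserves $M_e$, $A(e)$ and $\sigma_e$. We therefore describe such orbits in $\fg_1$ even when the sheaf lives on $\fg_{-1}$.

\subsection{Overall strategy}
When $r=1$, the roots of $R_\chi$ and their multiplicities are read from distinguished pairs $(e,\rho)$. For spin groups we list all such pairs and obtain a polynomial that kills $\cH_\chi$. In exceptional types we exhibit roots until their multiplicities add up to $|W_\chi|$. When $r>1$, the rank one relations show that $\cH_\chi$ is built from a quotient of a known Hecke algebra. The dimension formula then shows that there are no further relations.

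\section{Main results}\label{sec:results}

By Lemma~\ref{lem:KZ} below, \eqref{eq:sheaf} is a bijection from the simple $\cH_\chi$-modules to the series of $\chi$. It remains to list the series and the algebras. The generators are lifts of braid generators, normalised as in the proofs.

\subsection{Spin groups}
Let $G=\Spin(V)$, $m=2l$ and $V=\bigoplus_{i\in\Z/m\Z}V_i$, with $V_i$ dual to $V_{-i}$. Let $\theta$ be conjugation by the isometry $\gamma$ that acts on $V_i$ by $\zeta_m^i$. Write $\varepsilon$ for the generator of the kernel of $G\to\SO(V)$, and call an object \emph{genuine} if $\varepsilon$ acts on it by $-1$.

The segment $[c,c']$ is a graded Jordan block with basis in degrees $c,\dots,c'$. For finite sets $\Gamma_0,\Gamma_1\subset\Z_{\ge0}$, let $V(\Gamma_0,\Gamma_1)$ be the orthogonal sum of the segments $[-c,c]$ for $c\in\Gamma_0$ and $[l-c,l+c]$ for $c\in\Gamma_1$. By \cite[Theorem 4.1]{LVX}, genuine cuspidal character sheaves exist exactly when
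\begin{gather*}
V=V^{(1)}\oplus\dots\oplus V^{(r)}\oplus V'',\\
V''=V(\{a-1,a-3,\dots\},\{b-1,b-3,\dots\}).
\end{gather*}
Here each $V^{(j)}$ has dimension one in every degree, and $a,b\geq0$ satisfy either $a+b\leq l$, or $a+b\equiv l\bmod2$ and $|a-b|\leq l$. Put
\[p=\begin{cases}(l+a-b)/2&\text{if $l+a+b$ is even,}\\(l+a+b+1)/2&\text{if $l+a+b$ is odd.}\end{cases}\]
Let $\cH_r^{l,p}$ be the Ariki--Koike algebra with generators $X,T_1,\dots,T_{r-1}$, the braid relations of type $B_r$, and the relations
\[(X-1)^p(X+1)^{l-p}=0,\qquad(T_i-1)^2=0.\]

\begin{theo}\label{thm:spin}
Let $r\geq1$. The genuine series are as follows.
\begin{enumerate}
\item If $\dim V$ is odd, there is one series, with $\cH_\chi\cong\cH_r^{l,p}\times\cH_r^{l,p}$.
\item If $\dim V_0$ and $\dim V_l$ are even, there are two series, each with $\cH_\chi\cong\cH_r^{l,p}\times\cH_r^{l,p}$.
\item If $\dim V_0$ and $\dim V_l$ are odd, there is one series, with $\cH_\chi\cong\cH_r^{l,p}$.
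\end{enumerate}
\end{theo}

By \cite{AM}, the simple $\cH_r^{l,p}$-modules are counted by the principally specialised character of the $\widehat{\mathfrak{sl}}_2$-module of highest weight $p\Lambda_0+(l-p)\Lambda_1$. This gives the following count.

\begin{coro}
In the three cases, the number of genuine cuspidal character sheaves is respectively $2$, $4$ and $1$ times the coefficient of $x^r$ in
\[\prod_{j\geq1}\frac{(1-x^{(l+2)j})(1-x^{(l+2)j-p-1})(1-x^{(l+2)j-(l-p)-1})}{(1-x^j)(1-x^{2j-1})}.\]
\end{coro}

\subsection{Exceptional types}
The unstable gradings with $r>0$ that afford cuspidal character sheaves are listed in \cite[Theorem 4.3]{LVX}, with the labels of \cite{RLYG}. The subscript of a label distinguishes gradings of the same order $m$. We number the simple roots as in Bourbaki, write $\alpha_0$ for the affine node, and write $z$ for the non-trivial central element of $E_7$.

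Eight of these gradings have $r=1$. For each of them the Kac coordinate at $\alpha_0$ is $1$, and the other coordinates are half the weighted Dynkin diagram of a distinguished nilpotent element $e$. For ${}^2E_6$ this element lies in $F_4$. Thus $\fg_1=\fg(2)\oplus\fg_{\alpha_0}$, where $\fg(2)$ is the weight two space of $e$ in $E_7$, $E_8$ or $F_4$, and $\fg_{\alpha_0}$ is a line. The general element of $\fg_1$ is a cyclic element in the sense of \cite{EKV}. Let $T\in\Pi$ be the loop around the origin in $e+\fg_{\alpha_0}$.

\begin{theo}\label{thm:exc1}
For these eight gradings, the series and the polynomials $R_\chi(T)$ are given by the following table, one row for each series.
\[\begin{array}{l|l|l|l|l|l|c}
G&\text{grading}&e&A&\chi&R_\chi&\text{sheaves}\\\hline
{}^2E_6&10_b&F_4(a_2)&\mu_2&\mathrm{sgn}&\Phi_1^5&1\\
E_7&8_a&E_7(a_4)&\mu_2\times\mu_2&\mathrm{sgn}\otimes\mathrm{sgn}&\Phi_1^8&1\\
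E_7&10_b&E_7(a_3)&\mu_2\times\langle z\rangle&\mathrm{sgn}\otimes1&\Phi_1^8\Phi_4&3\\
&&&&\mathrm{sgn}\otimes\mathrm{sgn}&\Phi_1^5\Phi_2^5&2\\
E_7&12_a&E_7(a_2)&\langle z\rangle&\mathrm{sgn}&\Phi_1^5\Phi_2^5\Phi_6&4\\
E_8&9_a&E_8(b_6)&\mu_3&\neq1&\Phi_1^9&1\\
E_8&12_e&E_8(b_5)&\mathfrak S_3&\mathrm{sgn}&\Phi_1^9\Phi_2\Phi_6&4\\
E_8&14_a&E_8(b_4)&\mu_2&\mathrm{sgn}&\Phi_1^9\Phi_2^5&2\\
E_8&18_c&E_8(a_3)&\mu_2&\mathrm{sgn}&\Phi_1^9\Phi_2^5\Phi_3\Phi_6&6
\end{array}\]
The factors $\mu_2$ lie in $H$. The cuspidal character sheaves are the sheaves $\IC(\cS,\Ind_{A\times\langle T\rangle}^\Pi(\chi\otimes\lambda))$, where $T$ acts by a root $\lambda$ of $R_\chi$.
\end{theo}

The other three gradings have $r=2$. Let $\cH(m,k)$ be the algebra with generators $T_1,T_2$, the braid relation of length $k$, and the relations $(T_1-1)^m=(T_2-1)^m=0$.

\begin{theo}\label{thm:exc2}
\leavevmode
\begin{enumerate}
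\item For the grading $2_a$ of $E_6$, each of the two non-trivial central characters carries two series. They have $W_\chi=W(G_2)$ and $\mu_2\times\mu_2$, and $\cH_\chi=\cH(2,6)$ and $\cH(2,2)$, respectively.
\item For the grading $3_a$ of $E_7$ there are two series. They have $W_\chi=G_5$ and $\mu_3\times\mu_3$, and $\cH_\chi=\cH(3,4)$ and $\cH(3,2)$, respectively.
\item For the grading $4_a$ of $E_7$ there is one series. It has $W_\chi=G_8$ and $\cH_\chi=\cH(4,3)$.
\end{enumerate}
\end{theo}

\section{The algebras $\cH_\chi$: proof of Theorem~\ref{thm:main}(1)}\label{sec:dim}

Put $\cQ=\cP_\chi^\dag$. By (N2) it is injective among anti-orbital perverse sheaves. The next argument is familiar from the KZ functor \cite{GGOR}.

\begin{lemm}\label{lem:KZ}
The functor $\Psi_\chi$ is exact and dual to $\Hom(-,\cQ)$, and $\cH_\chi=\End(\Psi_\chi)$. The simple $\cH_\chi$-modules correspond bijectively to the sheaves in the series of $\chi$. If $\cF$ is a character sheaf and $\chi$ occurs in the stalk $\cF_x$, then $\cF$ lies in this series.
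\end{lemm}

\begin{proof}
Since $\chi$ is clean and $Z_{G_0}(x)^\circ$ is unipotent,
\[\Hom(\cF,\IC(\rc,\chi)[r+k])=\Hom_A(\mathrm H^{-\dim\cS-k}(\cF_x),\chi).\]
By (N3), $\chi$ therefore occurs in $\cF_x$ only in degree $-\dim\cS$, so $\Psi_\chi$ is exact. Also $\dim\Psi_\chi(\cF)=\dim\Hom(\cF,\cQ)$ for simple $\cF$. Hence the injective object $\cQ$ represents $\Psi_\chi^*$. The algebra $\End(\Psi_\chi)$ thus has dimension $\dim\Psi_\chi(\cQ)$ and acts faithfully on $\Psi_\chi(\cQ)$. Its simple modules correspond to the simple $\cF$ with $\Psi_\chi(\cF)\neq0$. These are the simple subobjects of $\cQ$, and by (N2) they form the series of $\chi$.

Let $v\in\Psi_\chi(\cQ)^{\oplus N}$ be a tuple that is a basis of $\Psi_\chi(\cQ)$. By Clifford theory, $\cB_\chi v$ is the $\chi$-part of a local subsystem $\cM'\subseteq\cM_\chi^{\oplus N}$. The subobject $\IC(\cM')\subseteq\cQ^{\oplus N}$ is anti-orbital, so $\cB_\chi v=\Psi_\chi(\IC(\cM'))$ is stable under $\End(\Psi_\chi)$. Hence every element of $\End(\Psi_\chi)$ acts on $v$ as some element of $\cB_\chi$ does.
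\end{proof}

It remains to find the dimension. Consider an equivariant intersection complex on $\fg_{\pm1}$. Define its \emph{size} to be its generic rank, multiplied by the number of $G_0$-orbits in a general non-empty fibre of the adjoint quotient map on its supporting stratum. We compute the common size of $\cQ$ and $\FS\cP_\chi$ in two ways.

The restriction $\cM_\chi|_A$ contains only $\Pi$-conjugates of $\chi$. Otherwise the remaining types would give a direct summand of $\cQ$, and a simple subobject $\cF$ of it would have $\Psi_\chi(\cF)=0$ but $\Hom(\cF,\cQ)\neq0$. Each of the $[W_n:W_\chi]$ conjugates has multiplicity $\dim\cH_\chi$. A fibre of $\cS$ contains $[W_\fd:W_n]$ orbits. So the size is
\begin{equation}\label{eq:size}
[W_\fd:W_\chi]\cdot\dim\chi\cdot\dim\cH_\chi.
\end{equation}

For the second computation, identify $T^*\fg_1$ with $\fg_1\times\fg_{-1}$ and put $\fd^-=Z(\fl)_{-1}$. Characteristic cycles of equivariant sheaves lie in the variety of commuting pairs. By Luna's slice theorem at $ts$,
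\[\CC(\IC(t\rc,\chi))=G_0\cdot\bigl(\{ts\}\times\fd^-\times\CC(\cC)\bigr).\]
Here $\CC(\cC)\subset\fh_1^\nil\times\fh_{-1}^\nil$ is conic in both variables. The limit of these cycles as $t\to0$ is $\CC(\cP_\chi)$ \cite{Gi}, and it is also the characteristic cycle of $\FS\cP_\chi$ \cite{Bry}. In particular the supporting stratum of $\FS\cP_\chi$, whose image in $\fg_{-1}/\!/G_0$ has dimension $r$, lies over a dense subset of the image of $\fd^-$.

Take a general $\sigma\in\fd^-$, so that $Z_G(\sigma)=L$. Now use Luna's slice at $\sigma$ in the second variable. If $g\in G_0$ carries an element of $\fd^-$ into $\fl_{-1}$ near $\sigma$, then $gLg^{-1}\subseteq L$, so $g$ normalises $\fd$. On the slice, the cycle above is therefore
\[\sum_{w\in W_\fd}\{t\,ws\}\times\fd^-\times\CC(w\cC).\]
Its limit is the characteristic cycle of $\bigoplus_w\C_{\fd^-}[r]\boxtimes\FS(w\cC)$. A characteristic cycle determines the Euler characteristics of the stalks, and each $\FS(w\cC)$ is clean on one $L_0$-orbit. Hence the size of $\FS\cP_\chi$ is $|W_\fd|$ times the generic rank of $\FS\cC$.

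Finally, apply (N3) to $H$, for which $r=0$ and the nearby-cycle construction is the identity. It shows that each simple summand $\cC'$ of $\cC$ satisfies $\cC'^\dag\cong\cC'$. So $\FS$ preserves the ranks of these summands, and it preserves the property of having equal supports. Thus $\FS\cC$ has generic rank $\dim\chi$. Comparison with \eqref{eq:size} gives $\dim\cH_\chi=|W_\chi|$. \qed

\section{Rank one: proof of Theorem~\ref{thm:main}(2)}\label{sec:rankone}

Let $r=1$. Then $\cB_\chi=\C[T^{\pm1}]$, so $\cH_\chi$ is commutative. It is the product of local algebras $\C[T]/(T-\lambda_\cF)^k$, one for each $\cF$ in the series. Fix $\cF$, put $\cG=\FS\cF$, and let $\cP$ be the projective cover of $\cG$. By Lemma~\ref{lem:KZ}, the local factor at $\cF$ is $\End(\cP)$. The monodromy of dilation is a scalar multiple of $T^{|W_\chi|}$. So if $N$ is the logarithm of its unipotent part, then
\[\End(\cP)=\C[N]/(N^k).\]
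We must show that $k=\nu(\cG)+1$.

By (N1)--(N3) for $\theta^{-1}$, the sheaf $\cP$ is a direct summand of a nearby-cycle sheaf on $\fg_{-1}$. After replacing $\theta$ by $\theta^{-1}$ and renaming the datum, we may assume that $\cP$ is a summand of $\cP_\chi$ on $\fg_1$.

\subsection{Weights}
We use mixed Hodge modules \cite{Sa} with complex coefficients. A graded mixed Hodge structure has \emph{defect} $\delta$ if its part of degree $i$ is pure of weight $i+\delta$ for all $i$. The operation $[2j](j)$ preserves the defect, and we ignore such shifts below.

The sheaf $\cK_1=\IC(\rc,\chi)$ is pure of weight $\omega=\dim\rc$. Let $\cK$ be the family on $\fg_1\times\C^\times$ whose fibre at $t$ is the dilate of $\cK_1$ by $t^2$. Then $\cP_\chi$ is the sheaf of nearby cycles of $\cK$. Since $\cK$ is invariant under $(y,t)\mapsto(u^2y,ut)$, its monodromy is, up to inversion, the square of the monodromy of dilation. This square is unipotent on orbital sheaves. Hence the weight filtration of $\cP_\chi$ is the monodromy filtration of $N$, centred at $\omega$.

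The algebra $\End(\cP_\chi)$ is commutative, so it has finitely many idempotents. The Tannaka group of mixed Hodge structures is connected and therefore fixes them. Thus $\cP$ is a summand of $\cP_\chi$ as a mixed Hodge module. Its top weight is $\omega+k-1$, and its unique simple quotient $\cG$ is a quotient of the top graded piece.

Choose $\mu$ and $\cE$ as in \S\ref{ssec:blocks} so that a shift of $\cG$ is a summand of the spiral induction $I$ of $\cE$. Normalise $\cE$ to have weight $0$. Let $I'$ be defined in the same way from the opposite parabolic subgroup and the space $\fp_1'\subseteq\fg_1$ of $\mu$-weights at most $1$. Both $I$ and $I'$ are pure of weight $0$. The transform $\FS I'$ is supported on the $G_0$-saturation of the part of $\fg_{-1}$ of weights at most $-1$. This part consists of nilpotent elements, so $I'$ is a sum of shifted character sheaves.

\begin{lemm}\label{lem:w1}
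The space $\RHom(\cP,I)$ is non-zero and has defect $-(\omega+k-1)$.
\end{lemm}
\begin{proof}
Write $I=\bigoplus U_{\cG'}\otimes\cG'$ with $\cG'$ simple. If $\cG$ has weight $\omega'$, then $U_\cG$ has defect $-\omega'$. By (N3), $\RHom(\cP,I)=U_\cG\otimes\Hom(\cP,\cG)$. The second factor is a line of weight $\omega'-(\omega+k-1)$.
\end{proof}

Let $\pi:\fp_1\to\fm_1$ and $\pi':\fp_1'\to\fm_1$ be the projections, and let $i,i'$ be the inclusions into $\fg_1$. Take $q>0$ with $q\mu$ integral, and let $u\in\C^\times$ act on $\fg_1\times\C$ by
\[(y,t)\mapsto\bigl(u^{2q}(q\mu)(u)^{-2}y,\ u^qt\bigr).\]
The attracting set is $\fp_1'\times\C$, the repelling set is $\fp_1\times\{0\}$, and the fixed set is $\fm_1\times\{0\}$. Braden's theorem \cite{Bra} identifies $\pi'_*i'^!$ with $\pi_!i^*$ on monodromic complexes, both on $\fg_1$ and on $\fg_1\times\C$.

\begin{lemm}\label{lem:w2}
The space $\RHom(I',\cP)$ is finite-dimensional and has defect $\omega$.
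\end{lemm}
\begin{proof}
Let $j$ be the inclusion of $\fg_1\times\C^\times$, let $i_0$ be that of $\fg_1\times\{0\}$, and let $\cL$ be a unipotent local system on $\C^\times$. The complex $j_!(\cK\otimes\cL)$ vanishes on the repelling set. By adjunction and Braden's theorem, $\RHom(I'\boxtimes\C,j_!(\cK\otimes\cL))=0$. Hence
\begin{align*}
\RHom(I',i_0^*j_*(\cK\otimes\cL))&=\RHom(I'\boxtimes\C,\cK\otimes\cL)\\
&=\RHom(I',\cK_1)\otimes\mathrm R\Gamma(\C^\times,\cL).
\end{align*}
The second equality holds because $I'$ is equivariant for dilation by $t^2$. Let $\cL$ run over the Jordan blocks of increasing rank, with invariant line of weight $0$, and pass to the limit as in \cite{Be}. We obtain
\[\RHom(I',\cP_\chi)=\RHom(I',\cK_1)=\Hom_A(I'_x,\chi)[\omega].\]
By Lemma~\ref{lem:KZ}, only summands of $I'$ with supporting stratum $\cS$ contribute to $\Hom_A(I'_x,\chi)$. They are smooth along $\cS$, so this space has defect $0$. Thus $\RHom(I',\cP_\chi)$ has defect $\omega$, and so does its summand $\RHom(I',\cP)$.
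\end{proof}

\subsection{Comparison}
Put $Y=\pi_!i^*\cP=\pi'_*i'^!\cP$. By adjunction,
\[\RHom(I',\cP)=\RHom_{M_0}(\cE,Y),\qquad\RHom(\cP,I)=\RHom_{M_0}(Y,\cE).\]
Since $\cE$ is clean, both may be computed on the open orbit of $\fm_1$. Let $Z=Z(M)^\circ$, a torus of dimension $\nu=\nu(\cG)$. Let $Y_0\in D^b_Z(\mathrm{pt})$ be the $\cE$-isotypic part of the stalk of $Y$ on this orbit. The two spaces are then $\mathrm H_Z^*(Y_0)$ and $\mathrm H_Z^*(Y_0^\vee)$.

By Lemma~\ref{lem:w1}, $Y_0\neq0$. By Lemma~\ref{lem:w2}, $\mathrm H^*_Z(Y_0)$ has a top degree $d$, in which the weight is $d+\omega$. Consider the Leray spectral sequence
\[\mathrm H^a_Z(Y_0)\otimes\mathrm H^b(Z)\Rightarrow\mathrm H^{a+b}(Y_0).\]
It shows that $\mathrm H^*(Y_0)$ has top degree $d+\nu$, with weight $d+\omega+2\nu$. So $\mathrm H^*(Y_0^\vee)$ has lowest degree $-d-\nu$, with weight $-d-\omega-2\nu$. In the lowest degree, equivariant and ordinary cohomology agree. Hence the defect of $\mathrm H_Z^*(Y_0^\vee)$ is $-\omega-\nu$. Lemma~\ref{lem:w1} now gives $k-1=\nu$. \qed

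\subsection{Reading off the roots}

\begin{coro}\label{cor:roots}
Let $r=1$, let $\cF$ be a cuspidal character sheaf, and let $\cP$ be the projective cover of $\FS\cF$. Suppose that $G_0e$ is open in the support of $\cP$ and that $\rho$ occurs in $\cP|_{G_0e}$. Then $e$ is distinguished, $\rho$ has the central character of $\cF$, and the root $\lambda_\cF$ has multiplicity $\nu(e,\rho)+1$. A twist $\tau_t$ acts on $\cF$ by $\rho(\sigma_e)^{\pm1}$.
\end{coro}
\begin{proof}
Near $e$, the sheaf $\cP$ is a local system on the smooth variety $G_0e$. If a non-trivial cocharacter of $G_0$ fixed $e$, the corresponding hyperbolic restriction of $\cP$ would be non-zero at $e$. This contradicts (N2), so $e$ is distinguished. Now $\IC(G_0e,\rho)$ is a composition factor of the indecomposable sheaf $\cP$. It therefore has the same block, central character and twist as $\FS\cF$. Apply \eqref{eq:nu} and Theorem~\ref{thm:main}(2).
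\end{proof}

\section{Reduction to rank one}\label{sec:reduction}

The complement $\fd\setminus\fd^\circ$ is a union of hyperplanes. Let $\fa$ be one of them, take a general $s'\in\fa$, and put $G'=Z_G(s')_{\rm der}$. Then $H\subseteq G'$, and $G'$ has $r=1$. Move the base point within $\fd^\circ+n$ so that it lies in $s'+\fg'_1$ near $s'$. We obtain maps $A'\to A$ and $\Pi'\to\Pi$.

\begin{lemm}\label{lem:slice}
Suppose that an element of $\Pi'$ satisfies a polynomial relation on $\Psi_{\chi'}$ for every constituent $\chi'$ of $\chi|_{A'}$. Then it satisfies this relation on the $\chi$-isotypic part of $\cF_x$, for every anti-orbital perverse sheaf $\cF$ on $\fg_1$.
\end{lemm}
\begin{proof}
The space $\fa\oplus\fg_1'$ is a Luna slice at $s'$. Near $s'$, the covectors in the singular support of $\cF$ are nilpotent and commute with their base points, so they lie in $\fg'_{-1}$. Hence $\cF$ restricts, up to shift, to a perverse sheaf near the origin of $\fg_1'$ with nilpotent singular support. A nilpotent element is orthogonal to everything that commutes with it, so this sheaf is locally constant along the orbits of dilation. It therefore extends to an anti-orbital perverse sheaf on $\fg'_1$.
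\end{proof}

Two simplifications will be used. If $G'=G''\times H''$ with $H''\subseteq H$ and both factors $\theta$-stable, then the nearby-cycle sheaves of $G'$ are external products, so the relations are those of $G''$. If $\theta$ permutes $k$ simple factors cyclically, we may replace their product by one factor with the automorphism $\theta^k$.

\begin{lemm}\label{lem:typeA}
Let $G=\SL_{md}$ with $m$ prime and $\gcd(m,d)=1$, and suppose that all $V_i$ have dimension $d$. Let $\tau$ be the twist for $t=\varphi(e^{\pi\mathbf i/m})$, where $\varphi$ belongs to a regular nilpotent element of $\fg_1$. Then $A=Z(G)$. In $\cH_\chi$ we have $(\tau-1)^m=0$ if $\chi$ is trivial on $\mu_m$, and $\tau^m=1$ otherwise.
\end{lemm}
\begin{proof}
This is a case of \cite{X1}; it also follows quickly from Corollary~\ref{cor:roots}. By \cite[\S5.1]{LVX}, the distinguished elements are regular. Hence $A=A(e)=Z(G)$ and $\sigma_e\in\mu_m$. Cuspidality of $\cC$ means that $\chi$ is faithful on $\mu_d$. The generalised Springer correspondence gives $\nu(e,\chi)+1=|\ker\chi|$, which is $m$ in the first case and $1$ in the second.
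\end{proof}

Suppose that the group $G''$ at $\fa$ is as in Lemma~\ref{lem:typeA}. In our applications $\chi$ is scalar on $\mu_m\subseteq Z(G'')$, and the commutators of $\tau$ with $A$ lie in $\mu_m$. Call $\fa$ \emph{good} if $\chi$ is trivial on $\mu_m$. If $\fa$ is good, the reflection of order $m$ in $\fa$ lies in $W_\chi$, and $\tau$ defines an element of $\cH_\chi$ with $(\tau-1)^m=0$. If $\fa$ is not good, a loop around $\fa$ in $\fd^\circ$ acts as a scalar.

\begin{lemm}\label{lem:hecke}
Let $W^0\subseteq W_\chi$ be one of the reflection groups $G_{l,1,r}$, $W(G_2)$, $G_5$, $G_8$, $\mu_m\times\mu_m$. Assume the following.
\begin{enumerate}
\item For each hyperplane $\fa$ of $\fd\setminus\fd^\circ$, a meridian of $\fa$ in $\fd^\circ/W^0$ satisfies in $\cH_\chi$ a polynomial relation whose degree is the order of the pointwise stabiliser of $\fa$ in $W^0$.
\item All Artin generators of the braid group of $W^0$, except possibly the generator $X$ of $G_{l,1,r}$, have unipotent lifts to $\cH_\chi$.
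\end{enumerate}
Then these lifts generate a copy $\cH^0$ of the Hecke algebra of $W^0$ with the given relations, and $\cH_\chi$ is free of rank $[W_\chi:W^0]$ over $\cH^0$.
\end{lemm}
\begin{proof}
The meridians of the hyperplanes that are not reflecting for $W^0$ act as scalars. So $\pi_1(\fd^\circ/W^0)\to\cH_\chi^\times/\C^\times$ factors through the braid group of $W^0$, and the lifts satisfy the braid relations up to scalars. Each such relation can be written $uT_iu^{-1}=cT_j$ with $T_i,T_j$ unipotent, which forces $c=1$. Thus $\cH^0$ is a quotient of the Hecke algebra, and the latter has dimension $|W^0|$ \cite{Et}. The algebra $\cH_\chi$ is spanned by $[W_\chi:W^0]$ translates of $\cH^0$. Both assertions now follow from $\dim\cH_\chi=|W_\chi|$.
\end{proof}

\section{Classical types: proof of Theorem~\ref{thm:spin}}\label{sec:classical}

\subsection{Rank one}
Let $r=1$. Choose a lift $\tilde\gamma\in\Pin(V)$ of $\gamma$. The element $\tilde\gamma^2$ is central in $G_0$ and acts on $\fg_1$ by $\zeta_m^2$. Let $X$ be its twist.

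\begin{lemm}\label{lem:spin1}
After replacing $X$ by $-X$ if necessary, the relation $(X-1)^p(X+1)^{l-p}=0$ holds in $\cH_\chi$ for every genuine $\chi$.
\end{lemm}
\begin{proof}
By \cite[Lemma 5.7]{LVX}, distinguished nilpotent orbits correspond to pairs $(\Gamma_0,\Gamma_1)$ such that $V(\Gamma_0,\Gamma_1)\cong V$ as graded spaces. We use the parametrisation in \cite[Lemma 5.8]{LVX}. For $k\in\Z/m\Z$, let $S_k$ be the set of numbers $\lfloor c/l\rfloor$, where $c\in\Gamma_0$ and $c\equiv k$, or $c\in\Gamma_1$ and $c+l\equiv k$, modulo $m$. With $d_k=\dim V_k$ we have
\begin{gather*}
d_k-d_{k+1}=|S_k|-|S_{-k-1}|,\qquad d_0+d_l=\sum_k\sum_{h\in S_k}(2h+1),\\
2r=d_0+d_l-\sum_{k=0}^{l-1}(d_k-d_{k+1})^2.
\end{gather*}
Regard $S_k$ and $S_{-k-1}$, for $0\leq k<l$, as the particles and the holes of a Maya diagram. The formulas say that $V$ determines the charges of these $l$ diagrams, and that $r$ is the total size of the corresponding partitions. The pair defining $V''$ has the same charges and size $0$. So $(\Gamma_0,\Gamma_1)$ is obtained from it by adding one box. This either removes an element $c$ from one set and adds $c+l$ to the other, or adds one element to each set.

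Put $\kappa_i=\sum_{c\in\Gamma_i}(-1)^c$, and let $\kappa_i''$ be the values for $V''$. We have just seen that $\kappa_0=\kappa_0''+\eta$ with $\eta=\pm1$. Moreover $\kappa_0+(-1)^l\kappa_1=\sum(-1)^kd_k$ is the same for $V$ and $V''$. Hence $\kappa_1=\kappa_1''-(-1)^l\eta$.

The group $M_e$ is the product, amalgamated over $\varepsilon$, of the spin groups of $V(\Gamma_0,\emptyset)$ and $V(\emptyset,\Gamma_1)$. By \cite{LS}, a genuine pair in a spin group with Jordan blocks $2c+1$, $c\in\Gamma_i$, has cuspidal support of type $\Spin_{\kappa_i(2\kappa_i-1)}\times\mathrm{GL}_2^{h}$ for some $h$. Therefore
\[4\nu(e,\rho)=\dim V-\sum_{i=0,1}\kappa_i(2\kappa_i-1).\]
We have $\dim V=2l+\sum\kappa_i''(2\kappa_i''-1)$. Also $4\kappa_0''-1=-(-1)^a(2a+1)$ and $4\kappa_1''-1=-(-1)^b(2b+1)$. Substituting gives
\[\nu(e,\rho)+1=\frac l2+(-1)^a\eta\,\frac{(2a+1)-(-1)^{l+a+b}(2b+1)}4.\]
This is $p$ for $\eta=(-1)^a$ and $l-p$ for the other sign.

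The element $\tilde\gamma\varphi(e^{-\pi\mathbf i/m})$ lifts the involution that is $-1$ exactly on $V(\emptyset,\Gamma_1)$. Its square is $\sigma_e$. So $\sigma_e\in\{1,\varepsilon\}$ depends only on $\dim V(\emptyset,\Gamma_1)$ modulo $4$, and it changes when this dimension changes by $2$. This dimension is congruent to $\kappa_1$ modulo $4$. Thus $\rho(\sigma_e)=\pm1$ takes opposite values for the two signs $\eta$. The lemma follows from Corollary~\ref{cor:roots}.
\end{proof}

\subsection{The series}
Let $r\geq1$. An element of $\fd$ acts on $V^{(j)}$ by a multiple $x_j$ of a fixed cyclic shift, and by zero on $V''$. The hyperplanes of $\fd\setminus\fd^\circ$ are $x_i=\zeta x_j$ with $\zeta^m=1$, and $x_j=0$. The latter are absent only if $l=1$ and $V''=0$, in which case $X=1$ in $\cH_r^{l,p}$.

Define isometries $t_j$ and $z_j$, acting on $V^{(j)}$ by $\gamma$ and by $-1$, and $u_1,\dots,u_k$, each acting by $-1$ on one segment of $V''$. They act trivially elsewhere. Together with the permutations of the $V^{(j)}$, they generate the component group of the group of graded isometries that normalise $\fd$ and fix $n$. A graded isometry lifts to $G_0$ exactly when it has determinant $1$ on both $V_0$ and $V_l$. These two determinants are
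\[t_j:(1,-1),\qquad z_j:(-1,-1),\qquad u_i:(-1,1)\text{ or }(1,-1),\]
according as the segment is centred at $0$ or at $l$. In $\Pin(V)$ the lifts of $t_j$ and $u_i$ are odd and those of $z_j$ are even. Two of these lifts on orthogonal summands commute unless both are odd. The lifts of $t_j$ and $z_j$ anticommute.

Write $\beta=(\beta_0,\beta_1)$ according to the centres of the segments. Then $A$ consists of the lifts of the elements $z^\alpha u^\beta$ with $|\alpha|\equiv|\beta_0|\equiv|\beta_1|\bmod2$. The commutator of two such lifts is $\varepsilon^{\beta\cdot\beta'}$. So the centre of $A$ is generated by $\varepsilon$, the lifts of the $z_iz_j$ and, when $k>0$ is even, a lift of some $z^\alpha u_1\cdots u_k$. Genuine irreducible representations of $A$ correspond to genuine characters of its centre. All of them are nil-supercuspidal, because $\nu=0$ for the segments of $V''$ by \cite{LS}.

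Suppose that $V''\neq0$. Note that $k\equiv\dim V\bmod2$. There are $2^{r-1}$ genuine representations if $\dim V$ is odd and $2^r$ if it is even. One of $t_ju_1$ and $t_jz_ju_1$ lifts to $G_0$, so $W_n=W_\fd=G_{m,1,r}$. Conjugation by this lift multiplies the lift of $z_iz_j$ by $\varepsilon$ for $i\neq j$, and it fixes the lifts of the other $z_iz_{i'}$. It multiplies the lift of $z^\alpha u_1\cdots u_k$ by $\varepsilon^{\alpha_j+1}$. Moreover $|\alpha|+r\equiv\dim V_0\bmod 2$. Hence the stabiliser of $\chi$ in $\mu_m^r$ is
\begin{equation}\label{eq:stab}
\mu_l^r\cdot\langle\zeta_m\rangle\ \text{ in cases (1) and (2)},\qquad\mu_l^r\ \text{ in case (3)},
\end{equation}
where $\zeta_m$ denotes the scalar. Its orbits number one, two and one, respectively. If $V''=0$, there are $2^{r-1}$ genuine representations and only even products of the $t_j$ lift. Since then $\dim V_0=r$, we get the same stabilisers and the same numbers of orbits.

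\subsection{The algebras}
At the hyperplane $x_i=\zeta x_j$, the group $G''$ is $\SL_2^l$ with cyclically permuted factors. This reduces to $\SL_2$ with a grading of order $2$, and its centre is generated by a lift of $z_iz_j$. The commutators of $\tau$ with $A$ lie in $A\cap G''$, which is this centre. Conjugation by a lift of $t_i$ multiplies $\zeta$ by $\zeta_m^{\pm1}$ and multiplies the generator by $\varepsilon$. So for given $i,j$, the good hyperplanes are those with $\zeta$ in one coset of $\mu_l$.

Rescale the coordinates so that all hyperplanes $x_1=x_j$ are good. Reflections in good hyperplanes fix $\chi$ and hence preserve goodness. It follows that the good hyperplanes are exactly those with $\zeta\in\mu_l$. Their reflections and $\mu_l^r$ generate a group $W^0=G_{l,1,r}\subseteq W_\chi$. In particular $W_\chi$ surjects onto $\mathfrak S_r$. So the orbits counted above are the series, and $W_\chi$ is generated by $W^0$ and the group \eqref{eq:stab}.

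At the hyperplane $x_1=0$ we have $G'=\Spin(V^{(1)}\oplus V'')$. The twist $X$ of this group is given by rotating $x_1$ through $\zeta_l$, together with a lift of $t_1^2$. This lift commutes with the lifts of all $t_j,z_j,u_i$, and hence with $A$. By Lemmas~\ref{lem:slice} and~\ref{lem:spin1}, $X$ satisfies the required relation of degree $l$. Lemmas~\ref{lem:typeA} and~\ref{lem:hecke} now give $\cH^0=\cH_r^{l,p}$. This settles case (3), where $W_\chi=W^0$.

In cases (1) and (2), $\cH_\chi=\cH^0\oplus\varrho\cH^0$, where $\varrho$ lifts the scalar rotation through $\zeta_m$. This rotation is central in $\pi_1(\fd^\circ/W_\chi)$, so $\varrho$ commutes with each generator up to a scalar. The scalar is $1$ for $T_i$, because $T_i$ is unipotent. It is $1$ for $X$, because the lift of $t_1^2$ commutes with the lifts of all $t_j,z_j,u_i$. Thus $\varrho$ is central and $\varrho^2$ is a central unit of $\cH^0$. A central unit of a finite-dimensional $\C$-algebra has a central square root. Therefore $\cH_\chi\cong\cH^0\times\cH^0$. \qed

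\section{Exceptional types: proofs of Theorems~\ref{thm:exc1} and~\ref{thm:exc2}}\label{sec:exceptional}

We take the type of $H$ and the automorphism $\theta|_H$ from \cite[Proposition 8.1, \S8.2, \S8.3]{LVX}, and component groups of centralisers from \cite{CM}.

There are two classes of Levi subgroups of type $3A_1$ in $E_7$, with relative Weyl groups $W(F_4)$ and $W(C_3)\times W(A_1)$ \cite{Ho}. For the gradings $3_a$, $4_a$ and $8_a$, the automorphism $\theta$ acts on $Z(\fl)$ with characteristic polynomial $\Phi_3^2$, $\Phi_4^2$ and $\Phi_8$. This excludes the second class. So in these cases $L$ has simple roots $\alpha_2,\alpha_5,\alpha_7$, and $z$ is the product of the three central involutions of $H$.

\subsection{The case $r=1$}
The nodes other than $\alpha_0$ with Kac coordinate $1$, and the relevant groups, are as follows.
\[\begin{array}{l|l|l|l|l}
\text{grading}&\text{nodes}&A(e)&H&Z_{H_0}(n)\\\hline
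{}^2E_6,\ 10_b&2,4&\mu_2&A_1&\mu_2\\
E_7,\ 8_a&1,4,7&\mu_2^2&3A_1&\mu_2^2\\
E_7,\ 10_b&1,4,6,7&\mu_2^2&A_2&\mu_2\\
E_7,\ 12_a&1,2,3,5,7&\mu_2&3A_1&\mu_2\\
E_8,\ 9_a&4,8&\mathfrak S_3&A_2&\mu_3\\
E_8,\ 12_e&4,7,8&\mathfrak S_3&D_4&\mathfrak S_3\\
E_8,\ 14_a&1,4,7,8&\mu_2&A_1&\mu_2\\
E_8,\ 18_c&1,4,6,7,8&\mu_2&A_2&\mu_2
\end{array}\]
The group $G_0$ has an open orbit on $\fg(2)$ with stabiliser $A(e)$. The product of this orbit with $\fg_{\alpha_0}\setminus\{0\}$ is the open orbit of $G_0\times\C^\times$, and so it equals $\cS$. Therefore
\[Z_{H_0}(n)\subseteq A=\ker(\alpha_0|_{A(e)}).\]
Comparing orders gives $A=Z_{H_0}(n)=A(e)$, with two exceptions. For $10_b$ of $E_7$ we have $z\notin H$, so $A=\mu_2\times\langle z\rangle=A(e)$. For $9_a$ the element $x$ is regular, so $A$ is abelian and equals $\mu_3$. In this case $A(e)$ interchanges the two non-trivial characters of $A$.

The cuspidal local systems for $H$ are those on regular orbits of type $A$ with faithful central character, the sign character for $G_2(a_1)$ in the case $12_e$, and the non-trivial character in the two cases of outer type $A_2$ \cite[Theorems 4.6, 4.7]{LVX}. This gives the series in Theorem~\ref{thm:exc1}. There is at most one series for each central character, and $\chi(z)=1$ for $8_a$.

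In the inner cases, $T$ is the twist for $t=\varphi(e^{\pi\mathbf i/m})$. For ${}^2E_6$ it is the twist for $\varphi(e^{2\pi\mathbf i/m})$. In all cases the stabiliser of $\chi$ in $\Pi$ is $A\times\langle T\rangle$. Hence $\deg R_\chi=m$ in the inner cases, and $\deg R_\chi=5$ for ${}^2E_6$. It suffices to find roots whose multiplicities add up to this degree. We use two sources.

\subsubsection*{Divisors}
Let $\beta$ be a node that has Kac coordinate $1$, as do all its neighbours. Then $\fg_\beta$ is a $G_0$-stable line in $\fg_1$. Suppose that the other coordinates are half the diagram of a distinguished element $e_\beta$ in the semisimple group $M_\beta$ obtained by deleting $\beta$. The orbit of $e_\beta$ is then open in the nilpotent cone, and it has the transverse slice $e_\beta+\fg_\beta$. The non-zero points of this slice lie in $\cS$. So the stalk of the nearby-cycle sheaf at $e_\beta$ is $\Ind_A^{A(e_\beta)}\chi$. The same holds on $\fg_{-1}$, and Corollary~\ref{cor:roots} applies to each constituent $\rho$. The element $\sigma_{e_\beta}$ is the exponential of the vertex of the alcove opposite to $\beta$.

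We recall the following from \cite{L84}. In $F_4$, $E_7$ and $E_8$, cuspidal pairs occur only on the orbits $F_4(a_3)$, $E_7(a_5)$ and $E_8(a_7)$. On any other orbit $\nu$ is the rank of the group, except that $\nu=4$ in $E_7$ when $z$ acts by $-1$. We obtain these roots.
\begin{itemize}
\item Take $\beta=\alpha_0$, in every case. Here $\sigma_e=1$. The root $1$ has multiplicity $9$ for $E_8$ and $5$ for ${}^2E_6$. For $E_7$ it has multiplicity $8$ if $\chi(z)=1$ and $5$ if $\chi(z)=-1$.
\item Take $\beta=\alpha_8$ for $14_a$ and $18_c$. The orbit is $E_7(a_4)+A_1$ or $E_7(a_3)+A_1$. The central involution $\sigma_{e_\beta}$ acts by $-1$ on $\fg_\beta$, so it acts by $-1$ on some $\rho$. Then $\nu=4+0$, and the root $-1$ has multiplicity $5$.
\item Take $\beta=\alpha_7$ for $10_b$ of $E_7$, with $\chi(z)=-1$. The orbit is $E_7(a_3)$ and $\sigma_{e_\beta}=z$. The root $-1$ has multiplicity $5$.
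\item Take $\beta=\alpha_1$ for $12_a$. Here $M_\beta=(\SL_2\times\Spin_{12})/\mu_2$, with $-1\in\SL_2$ identified with $\varepsilon z$. The orbit is regular in $\SL_2$ and has Jordan type $(7,5)$ in $\Spin_{12}$. As above, the involution $\sigma_{e_\beta}$ acts by $-1$ on some $\rho$, and $\rho(z)=-1$. If $\rho(\varepsilon)=-1$, then $\nu=1+3$. If $\rho(\varepsilon)=1$, the cuspidal support in $\SO_{12}$ is $\SO_4\times\mathrm{GL}_1^4$ and $\nu=0+4$. The root $-1$ has multiplicity $5$.
\end{itemize}

\subsubsection*{Blocks of rank zero}
Take a cuspidal pair for some $M_\beta$. Give the nodes other than $\beta$ half its weighted Dynkin diagram, and give $\beta$ the coordinate $c$ that makes the order equal to $m$. Suppose that this point is conjugate under the affine Weyl group to the Kac coordinates of $\theta$. We then obtain a sheaf with $\nu=0$, as in \cite[Lemma 6.2]{LVX}. It is cuspidal and gives a simple root of $R_\chi$. This root is the value of the central character of the pair on the exponential $\sigma$ of the vertex.

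In the next table the last but one column lists the simple reflections, applied from left to right, that carry the point to the Kac coordinates above.
\[\begin{array}{l|c|l|r|l|l}
\text{grading}&\beta&\text{orbit in }M_\beta&c&\text{reflections}&\text{factor}\\\hline
E_7,\ 10_b&\alpha_4&A_3+A_3+A_1&-1&4&\Phi_4\\
E_7,\ 12_a&\alpha_5&A_5+A_2&-1&5&\Phi_6\\
E_8,\ 12_e&\alpha_8&E_7(a_5)+A_1&1&\text{none}&\Phi_2\\
E_8,\ 12_e&\alpha_4&A_5+A_2+A_1&-2&4,2,3,5,4&\Phi_6\\
E_8,\ 18_c&\alpha_7&E_6(a_3)+A_2&1&\text{none}&\Phi_3\\
E_8,\ 18_c&\alpha_4&A_5+A_2+A_1&-1&4&\Phi_6
\end{array}\]
In every row but the first, $Z(M_\beta)$ is generated by $\sigma$, and the cuspidal pairs realise exactly its faithful characters. In the first row $z$ is the product of $-1\in\SL_4$ and $-1\in\SL_2$, so it acts trivially on the two cuspidal pairs. These pairs realise the faithful characters of $Z(M_\beta)/\langle z\rangle=\langle\sigma\rangle\cong\mu_4$. This accounts for the last column.

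In the order of the rows of Theorem~\ref{thm:exc1}, the multiplicities found add up to
\[5,\quad8,\quad8+2,\quad5+5,\quad5+5+2,\quad9,\quad9+1+2,\quad9+5,\quad9+5+2+2.\]
In each case this is $\deg R_\chi$. Theorem~\ref{thm:exc1} follows. \qed

\begin{rema}
The argument for $9_a$ applies word for word to the stable grading of order $3$ on $G_2$, with $e=G_2(a_1)$ and $\chi\neq1$. It gives $R_\chi=\Phi_1^3$, which is the case that needs separate treatment in \cite{X3}.
\end{rema}

\subsection{The case $r=2$}
Here $H$ has type $2A_2$ in $E_6$ and type $3A_1$ in $E_7$, and $n$ is regular in $H$. The reductive centraliser of $n$ in $G$ is $G^\flat\times Z(G)$, where $G^\flat$ has type $G_2$ or $F_4$. We have $Z(L)=T^\flat\times Z(G)$ for a maximal torus $T^\flat$ of $G^\flat$. The automorphism $\theta$ acts on $T^\flat$ as an element $w\in W(G^\flat)$ with characteristic polynomial $\Phi_m^2$. Since $x$ is regular,
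\[A=(T^\flat)^w\times Z(G),\qquad|(T^\flat)^w|=\Phi_m(1)^2.\]
For $m=2,3,4$ the group $W_\fd$ is $W(G_2)$, $G_5$ and $G_8$, by \cite[Corollary 4.4]{LVX} and \cite{RLYG}.

The Levi subgroups containing $L$ correspond to the parabolic subgroups of $W(G^\flat)$. For a hyperplane $\fa$ of $\fd\setminus\fd^\circ$, the element $w$ acts on the span of the corresponding roots with characteristic polynomial $\Phi_m$. So the parabolic subgroup has type $A_1$, $A_2$ or $B_2$, for $m=2,3,4$. Consequently $G'$ is $\SL_m\times H$ or $\SL_6$ when $m\leq3$, and it is $\Spin_8\times\SL_2$ when $m=4$. These hyperplanes are the reflecting hyperplanes of $W_\fd$, and their reflections have order $m$.

\subsubsection*{The gradings $2_a$ and $3_a$}
We have $Z(H)^\theta=Z(G)$. Thus the nil-supercuspidal characters are $\chi=\chi_0\otimes\psi$, where $\psi\neq1$ is a character of $Z(G)$ and $\chi_0$ is any character of $(T^\flat)^w\cong\mathbb F_m^2$.

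The automorphism $\theta$ is inner on $G''=\SL_m$ or $\SL_6$. For $m=2$ and $G''=\SL_6$ this holds because $\theta$ fixes $Z(G)\cong\mu_3$. Since $r=1$ for $G''$, the graded pieces have equal dimension \cite[\S3.6]{LVX}, and Lemma~\ref{lem:typeA} applies. Each hyperplane determines a line $\mu_m\subseteq Z(G'')$ in $(T^\flat)^w$. The commutators of $\tau$ with $A$ lie in $(T^\flat)^w\cap Z(G'')$, which is this line.

If $\chi_0=1$, then $W_\chi=W_\fd$ and every hyperplane is good. Lemma~\ref{lem:hecke} gives $\cH(2,6)$ and $\cH(3,4)$.

The action of $W_\fd$ on $(T^\flat)^w$ is the reduction of a lattice modulo the prime $1-\zeta_m$, so its kernel is an $m$-group. The image therefore contains an element of order $3$ if $m=2$, and a quaternion group of order $8$ if $m=3$. Hence $W_\fd$ is transitive on the $m^2-1$ characters $\chi_0\neq1$, with stabilisers of order $m^2$. It is also transitive on the $m+1$ lines.

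Each of the two classes of hyperplanes has $m+1$ members, so it maps bijectively to the set of lines. A character $\chi_0\neq1$ therefore has exactly two good hyperplanes. Their reflections generate $W_\chi=\mu_m\times\mu_m$, and Lemma~\ref{lem:hecke} gives $\cH(m,2)$.

\subsubsection*{The grading $4_a$}
The group $A$ has order $8$ and contains $Z(H)\cong\mu_2^3$, so $A=Z(H)$. There is exactly one nil-supercuspidal character, the one that is non-trivial on each factor. Hence $W_\chi=G_8$.

Consider $G''=\Spin_8$. Of its three eight-dimensional representations, exactly one has the form $V=V^{(1)}\oplus V''$ with $H\cap G''=\Spin(V'')$, and so $\theta$ preserves it. Since $\theta$ preserves both factors of $\Spin(V'')$, we may normalise the degrees so that $V''=V(\{0,1\},\emptyset)$, with $l=2$. Then $(\dim V_0,\dim V_1,\dim V_2)=(3,2,1)$. There is a single series for $G''$. On it $\varepsilon$ acts trivially, because $\varepsilon$ is the product of the two central involutions of $\Spin(V'')$.

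The space $\fg''_1$ contains the regular nilpotent element $e$ with $(\Gamma_0,\Gamma_1)=(\{0\},\{3\})$. Its orbit has codimension one, and the non-zero points of its Kostant slice lie in the open stratum. So the nearby-cycle sheaf has a non-zero stalk at $e$. Here $M_e=\Spin_7$, the element $e$ is regular in it, and $\rho(\varepsilon)=1$. Thus $\nu(e,\rho)=3$.

By Corollary~\ref{cor:roots}, the rank one polynomial has a root of multiplicity $4$. Its degree is at most $4$, so it has no other root. We normalise the generator to be unipotent. Lemmas~\ref{lem:slice} and~\ref{lem:hecke} then give $\cH_\chi=\cH(4,3)$.

The normalisation can be made explicit. The generator acts trivially on the unique cuspidal character sheaf for $G''$. This sheaf is the intersection complex of the square root of the Gram determinant of the component $V_0\to V_1$. Indeed, that complex is constant along $\Hom(V_1,V_2)$, so it is anti-orbital, and its restriction to $A\cap G''$ is the non-trivial character that kills $\varepsilon$. This completes the proof of Theorem~\ref{thm:exc2}. \qed

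\end{document}
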